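\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbf P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Dispersive estimates on perturbed lattice graphs]{Sharp dispersive estimates for the wave equation on perturbed lattice graphs of dimension at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
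The fundamental solution of the wave equation on $\Z^d$ decays like $|t|^{-\frac{2d+1}{6}}$, by Bi, Cheng and Hua \cite{BCH24} for $d=5$ and by You and Zhan \cite{YZ} for $d\ge5$. We show that this bound holds without loss after any small translation invariant change of the couplings. It is attained up to the time $\rho^{-3}$, where $\rho$ is the distance from the Hessian of the dispersion relation to the matrices of rank one. After that time it improves by the factor $(\rho^3|t|)^{-\kappa}$, for $\kappa<\frac1{12}$. The number $\frac1{12}$ is optimal, and the endpoint fails for $d=6$. The results also cover the Klein--Gordon equation.
\end{abstract}
\maketitle

\section{Introduction}

Lattice wave equations describe the small vibrations of a crystal, and they are also what a finite difference scheme makes of the Euclidean wave equation. In both roles the restriction to nearest neighbours is an idealization, since distant atoms still interact weakly and a scheme may use a wider stencil. One would therefore like to know how the dispersive estimates react to a small change of the couplings.

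We fix a mass $m_*\ge0$ and study
\begin{equation}\label{eq-wave}
\partial_t^2u-\Delta_Ku+m_*^2u=0,\qquad (x,t)\in\Z^d\times\R,
\end{equation}
where
\[
\Delta_Ku(x)=\sum_{j=1}^d\big(u(x+e_j)+u(x-e_j)-2u(x)\big)+\sum_{y\ne0}K(y)\big(u(x+y)-u(x)\big).
\]
The coupling $K$ is real and even, of any sign and any range. We measure it by $\|K\|_N=\sum_y|y|^N|K(y)|$. For small $\|K\|_2$ the fundamental solution is
\begin{gather*}
G_K(x,t)=\frac1{(2\pi)^d}\int_{\T^d}e^{ix\cdot\xi}\,\frac{\sin(t\,\omega_K(\xi))}{\omega_K(\xi)}\,d\xi,\\
\omega_K(\xi)^2=m_*^2+\sum_{j=1}^d(2-2\cos\xi_j)+\sum_{y\neq0}K(y)(1-\cos y\cdot\xi).
\end{gather*}

The case $K=0$ is understood. For the wave equation, Schultz \cite{S98} treated $d=2,3$. Bi, Cheng and Hua obtained the rate $|t|^{-3/2}\log|t|$ for $d=4$ \cite{BCH23} and the rate $|t|^{-11/6}$ for $d=5$ \cite{BCH24}. Cuenin and Ikromov \cite{CI21} dealt with $m_*>0$ and $d=2,3,4$. Recently You and Zhan \cite{YZ} proved that the sharp rate for every $d\ge5$ is $|t|^{-\sigma_d}$, where
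\[
\sigma_d=\frac{2d+1}{6}.
\]

The proof in \cite{YZ} factors the kernel into one-dimensional integrals. This uses that $\omega_0^2$ is a sum of functions of one variable, a structure that diagonal bonds destroy. The proof in \cite{BCH24} follows Karpushkin \cite{K83} and tolerates analytic perturbations of the phase, but it is a case analysis confined to $d=5$. Its authors point out a further obstacle in even dimensions, where the relevant critical point is not isolated. Stability cannot be taken for granted: contrary to a conjecture of Arnold \cite{Ar73}, a small perturbation of the phase can slow down the decay of an oscillatory integral \cite{V76}.

The decay of $G_K$ turns out to be governed by the number
\[
\rho_K=\inf_{\xi\in\T^d\setminus\{0\}}\operatorname{dist}\big(\Hess\omega_K(\xi),\ \{\text{matrices of rank}\le1\}\big),
\]
the distance being taken in the operator norm.

\begin{theorem}\label{thm-main}
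Let $d\ge5$, $m_*\ge0$ and $0\le\kappa<\frac1{12}$. There are $N,\eta,C,c,T>0$, depending only on $d,m_*,\kappa$, with the following properties.
\begin{itemize}
\item[(a)] If $\|K\|_N\le\eta$, then for all $(x,t)\in\Z^d\times\R$,
\[
|G_K(x,t)|\le C(1+|t|)^{-\sigma_d}\big(1+\rho_K^3|t|\big)^{-\kappa}.
\]
\item[(b)] If $\|K\|_N\le\eta$ and $T\le|t|\le\rho_K^{-3}$, then $\sup_x|G_K(x,t)|\ge c|t|^{-\sigma_d}$.
\item[(c)] There is a finitely supported $K_1$ such that, for all small $\epsilon\ne0$, the coupling $K=\epsilon K_1$ has $\rho_K>0$ and
\[
\sup_x|G_K(x,t)|\ge c|t|^{-\sigma_d-\frac1{12}}\qquad(|t|\ge T).
\]
For $d=6$ this holds with an additional factor $\log|t|$ on the right.
\end{itemize}
\end{theorem}

\begin{remark}
(a) We have $\rho_K=0$ for every small $K$ that is invariant under permutations of the coordinates. Indeed, $\Hess\omega_K(\theta,\dots,\theta)$ is then $\lambda_K(\theta)\,\mathrm{Id}$ plus a matrix of rank at most one, and $\lambda_0(\theta)=\cos\theta/\omega_0$ changes sign at $\frac\pi2$. So $|t|^{-\sigma_d}$ is the exact rate for all these lattices. The case $K=0$ gives the main theorems of \cite{BCH24,YZ}.

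(b) A lattice with $\|K\|_N\le\eta$ thus either decays exactly like $|t|^{-\sigma_d}$, or at least like $|t|^{-\sigma_d-\kappa}$. By part (c), the bound in part (a) is false for $\kappa>\frac1{12}$, and for $\kappa=\frac1{12}$ when $d=6$. We do not decide the endpoint for $d\ne6$, and our $N$ and $\eta$ are not explicit.

(c) Some smallness is needed. The symbol $\omega_K^2=m_*^2+\sum_j(2-2\cos\xi_j)^2$, with $m_*>0$, comes from a coupling of finite range. It is flat to fourth order at $0$, so the decay is no faster than $|t|^{-d/4}$.
\end{remark}

As in \cite{BCH23,BCH24}, the difficulty lies in the cubic form
\begin{equation}\label{eq-P}
\PP_n(u)=\Big(\sum_{j=1}^nu_j\Big)^3-\sum_{j=1}^nu_j^3,\qquad n=d-1.
\end{equation}
Karpushkin's rescaling reduces its perturbations to the phases $\PP_n+Q$, with $Q$ a nonzero quadratic form. We do not classify these. Instead we prove that all of them have minimal exponent (complex oscillation index) at least $\frac n3+\frac1{12}$, even when $\PP_n$ has non-isolated critical points. This gap is the key point. Its proof uses the restriction theorem of Schnell and Yang \cite{SY} and the work of Davis, L\H orincz and Yang \cite{DLY} on zeta functions. Ramified covers were combined with a restriction theorem earlier by Dirks and Musta\c t\u a \cite{DM}. The extremal example is modelled on the $U_{12}$ singularity met in \cite{BCH24}.

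To pass from exponents to integrals we use an auxiliary stability estimate with an arbitrarily small loss, in the spirit of Demailly and Koll\'ar \cite{DK}. Its proof borrows a monotonicity argument from \cite{BGZZ}. For cubic phases under linear perturbations, and under a different nondegeneracy condition, see Gressman \cite{G}.

The dispersive bound also yields Strichartz estimates.

\begin{theorem}\label{thm-stri}
In the setting of Theorem \ref{thm-main}(a), let $q,r\ge2$ and $\frac1q\le\sigma(\frac12-\frac1r)$. Then
\[
\big\|e^{it\sqrt{m_*^2-\Delta_K}}f\big\|_{L^q_t\ell^r}\le C'\|f\|_{\ell^2}
\]
holds for $\sigma=\sigma_d$ with $C'$ independent of $K$. If $\rho_K>0$, it holds for $\sigma=\sigma_d+\kappa$ with $C'$ depending on $\rho_K$.
\end{theorem}

Section \ref{sec-pre} collects the background and states three propositions, from which Section \ref{sec-main} derives Theorem \ref{thm-main}(a). The propositions are proved in Sections \ref{sec-unif} and \ref{sec-gap}. Section \ref{sec-st} gives Theorem \ref{thm-stri}, and the Appendix contains the lower bounds (b) and (c).

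\medskip\noindent\textbf{Notation.}
$B_r$ is the open Euclidean ball of radius $r$ centred at $0$. We write $A\lesssim B$ for $A\le CB$, with $C$ independent of $x$, $t$ and the small coupling $K$. We set
\[
J(t,S,\psi)=\int_{\R^n}e^{itS(x)}\psi(x)\,dx .
\]

\section{Preliminaries}\label{sec-pre}

\subsection{The discrete setting}
For $j=0,1$ and $tv\in\Z^d$, put
\[
I_j(v,t)=\frac1{(2\pi)^d}\int_{\T^d}e^{it\phi_K(v,\xi)}\,\omega_K(\xi)^{-j}\,d\xi,\qquad \phi_K(v,\xi)=v\cdot\xi-\omega_K(\xi).
\]
Since $\omega_K$ is even, $G_K(tv,t)=-\im I_1(v,t)$.

On a compact set where $\omega_0>0$, we have $\omega_K\to\omega_0$ in $C^N$ as $\|K\|_N\to0$. If $m_*=0$, then also
\begin{equation}\label{eq-low}
r^{-1}\omega_K(r\zeta)\to|\zeta|\quad\text{in }C^N(\{\tfrac14\le|\zeta|\le4\})\quad\text{as }r+\|K\|_N\to0 .
\end{equation}
The following computation is essentially in \cite{BCH23}.

\begin{lemma}\label{lem-hess}
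Let $\omega_0(\xi)>0$. If no $\cos\xi_j$ vanishes, then $\Hess\omega_0(\xi)$ has corank at most $1$. If exactly $n+1\ge1$ of them vanish, then the corank is $n$, and on the kernel the cubic Taylor term of $\omega_0$ is linearly equivalent to $\PP_n$.
\end{lemma}
\begin{proof}
With $b=(\sin\xi_j)_j$ we have $\omega_0\Hess\omega_0=\operatorname{diag}(\cos\xi_j)-\omega_0^{-2}bb^T$. This gives the first claim. For the second, assume by symmetry that $\xi_j=\frac\pi2$ for $j\le n+1$. The kernel consists of the $u$ with $u_j=0$ for $j>n+1$ and $\sum u_j=0$. For such $u$,
\[
\omega_0(\xi+u)^2=\omega_0(\xi)^2+2\sum\sin u_j=\omega_0(\xi)^2-\tfrac13\sum u_j^3+O(|u|^5).\qedhere
\]
\end{proof}

Thus $\Hess\omega_0$ has rank at most one only on $\Sigma=\{\pm\frac\pi2\}^d$. Together with \eqref{eq-low}, this shows that for small $K$ we have $\rho_K\lesssim1$, and the infimum defining $\rho_K$ is attained near $\Sigma$.

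\subsection{Minimal exponents}
Let $f\ne0$ be a polynomial on $\C^n$ with $f(p)=0$. Its Bernstein--Sato polynomial at $p$ is the monic $b(z)$ of least degree such that
\begin{equation}\label{eq-BS}
P(z)f^{z+1}=b(z)f^z
\end{equation}
for some differential operator $P(z)$ near $p$ that is polynomial in $z$. The roots of $b$ are negative rationals, and $b(z)=(z+1)\tilde b(z)$. The \emph{minimal exponent} $\alpha_p(f)$ is minus the largest root of $\tilde b$. We put $\alpha_p(f)=\infty$ if $\tilde b=1$, that is if $\nabla f(p)\ne0$, and also if $f(p)\ne0$. The exponent is invariant under changes of local coordinates. It equals $\frac n2$ at a nondegenerate critical zero.

\begin{theorem}[{\cite[Theorem E]{MP}}]\label{thm-MP}
\begin{itemize}
\item[(a)] If $H\ni p$ is an affine subspace and $f|_H\ne0$, then $\alpha_p(f|_H)\le\alpha_p(f)$.
\item[(b)] For nonzero polynomials of bounded degree, $(f,p)\mapsto\alpha_p(f)$ is lower semicontinuous.
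\end{itemize}
\end{theorem}

For $\varphi\in C_0^\infty(\C^n)$, the function
\[
\cZ_f(\varphi;z)=\frac1{\Gamma(z+1)}\int_{\C^n}|f|^{2z}\varphi
\]
extends meromorphically to $\C$, with real poles.

\begin{theorem}[{\cite[Theorems 1.1 and 1.6]{DLY}, \cite[Theorem 1.1]{SY}}]\label{thm-DLY}
\begin{itemize}
\item[(a)] For open $X\subset\C^n$, the largest pole of the functions $\cZ_f(\varphi;\cdot)$, $\varphi\in C_0^\infty(X)$, is $-\min_{p\in X}\alpha_p(f)$. There is no pole if this minimum is infinite.
\item[(b)] Let $\beta$ be rational with $0\le\beta<\alpha_p(f)+1$. Consider the holomorphic germs $g$ at $p$ such that $\cZ_f(|g|^2\varphi;\cdot)$ has no pole $\ge-\beta$ for all $\varphi$ supported near $p$. They form an ideal $\cJ_p^\beta(f)$, which is a higher multiplier ideal of $f$.
\item[(c)] If $H\ni p$ is a hyperplane, $f|_H\ne0$ and $\beta<\alpha_p(f|_H)+1$, then every element of $\cJ^\beta_p(f|_H)$ is the restriction of an element of $\cJ^\beta_p(f)$.
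\end{itemize}
\end{theorem}

\begin{lemma}\label{lem-hom}
Give the variables positive weights with sum $\omega$. Let $q$ and $g$ be weighted homogeneous polynomials of degrees $1$ and $e$. Suppose that $\beta<\omega+e$, and that $\beta<\alpha_p(q)$ for all $p\ne0$. Then no $\cZ_q(|g|^2\varphi;\cdot)$ has a pole $\ge-\beta$. In particular
\[
\alpha_0(q)\ge\min\big\{\omega,\ \inf_{p\ne0}\alpha_p(q)\big\}.
\]
\end{lemma}
\begin{proof}
By Theorem \ref{thm-DLY}(a), the leading Laurent coefficient at a pole $z_0\ge-\beta$ is a distribution supported at $0$. Shrinking a test function by the weighted dilation with parameter $r$ multiplies the value of this distribution by $r^{2(z_0+\omega+e)}$. For a nonzero combination of derivatives of the Dirac mass this exponent is $\le0$. So $z_0<-\beta$, a contradiction. For the last claim take $g=1$ and use Theorem \ref{thm-DLY}(a).
\end{proof}

\begin{lemma}\label{lem-P}
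For $n\ge2$, the complex critical points of $\PP_n$ lie on finitely many lines, and $\alpha_0(\PP_n)\ge\frac n3$. For $n\ge4$ we have $\alpha_p(\PP_n)\ge\frac{n+1}3$ at every $p\ne0$.
\end{lemma}
\begin{proof}
The form $\PP_n$ is $-\sum_{j=0}^nu_j^3$ on the hyperplane $\sum_{j=0}^nu_j=0$. At a critical point $u_0^2=\dots=u_n^2$. So nonzero critical points lie on finitely many lines, and exist only for odd $n$. At such a point the Hessian is the restriction of the nondegenerate form $-6\sum u_jv_j^2$ to a hyperplane, so it has rank at least $n-1$. Theorem \ref{thm-MP}(a) gives $\alpha_p\ge\frac{n-1}2$. This is at least $\frac n3$ for $n\ge3$, and at least $\frac{n+1}3$ for $n\ge5$. Now apply Lemma \ref{lem-hom}.
\end{proof}

We shall also use zeta functions $Z(z,s)$ of two variables. By resolution of singularities (and polar coordinates in the complex case), each of them is a finite sum of integrals
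\[
\int_{y_i>0}\prod_iy_i^{a_iz+b_is+c_i}\,\varphi(y,z,s)\,dy,\qquad a_i,b_i\ge0,\quad c_i\in\R,
\]
where $\varphi$ is smooth and compactly supported in $y$ and entire in $(z,s)$. Integration by parts continues $Z$ meromorphically to $\C^2$, as in \cite{At}. The polar set is a locally finite union of \emph{polar lines}, each of the form
\begin{equation}\label{eq-lines}
a_iz+b_is+c_i=-j,\qquad j\ge1.
\end{equation}

\begin{lemma}\label{lem-line}
Let $z=-a-\nu s$ be a polar line of $Z$. Let $s_L\to s_\infty$ be distinct real numbers, and let $\beta_L\to\beta$. If $Z(\cdot,s_L)$ is holomorphic in $\re z>-\beta_L$ for every $L$, then $a+\nu s_\infty\ge\beta$.
\end{lemma}
\begin{proof}
The points of the line where it meets another polar line, or where the leading Laurent coefficient along it vanishes, form a closed discrete set. Hence $-a-\nu s_L$ is a pole of $Z(\cdot,s_L)$ for all large $L$.
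\end{proof}

\subsection{Results on uniform estimates}
We use a smooth variant of the notation of \cite{K83,BCH24}.

\begin{definition}
We write $M(f,p)\curlyeqprec-a$ if there are $N,\eta,C>0$ and a neighbourhood $V$ of $p\in\R^n$ such that
\[
|J(t,f+P,\psi)|\le C(1+|t|)^{-a}\|\psi\|_{C^N}
\]
for all real $P$ with $\|P\|_{C^N(\R^n)}\le\eta$ and all $\psi\in C^N$ supported in $V$.
\end{definition}

Perturbations that are given only near the support of $\psi$ are extended by a cutoff. Additive constants in the phase are ignored.

\begin{prop}\label{prop-unif}
Let $f$ be a nonconstant real polynomial. If $0<a<\alpha_p(f-f(p))$, then $M(f,p)\curlyeqprec-a$.
\end{prop}

\begin{prop}\label{prop-gap}
Let $n\ge4$ and let $Q\ne0$ be a quadratic form. Then
\[
\alpha_0(\PP_n+Q)\ge\frac n3+\frac1{12}.
\]
\end{prop}

\begin{prop}\label{prop-key}
Let $n\ge4$ and $0<\kappa<\frac1{12}$. There are $N,\eta,C>0$ with the following property. If $S=\PP_n+P$ is real, $\|P\|_{C^N(\R^n)}\le\eta$ and $\psi$ is supported in $B_1$, then for $t>0$
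\[
|J(t,S,\psi)|\le Ct^{-\frac n3}(1+\rho^3t)^{-\kappa}\|\psi\|_{C^N},\qquad \rho=\min_{\overline B_1}\|\Hess S\|.
\]
\end{prop}

\section{Proof of Theorem \ref{thm-main}(a)}\label{sec-main}

We may assume $\kappa>0$. Since $|G_K|\le|t|$ and $G_K$ is odd in $t$, it suffices to prove
\begin{equation}\label{eq-I}
|I_j(v,t)|\lesssim t^{-\sigma_d}(1+\rho_K^3t)^{-\kappa},\qquad t\ge1,\quad j=0,1.
\end{equation}
As $\rho_K\lesssim1$, any contribution of size $O(t^{-\sigma_d-1/12})$ is acceptable. Note that $\frac{d-1}2\ge\sigma_d+\frac16$.

If $m_*=0$, we first decompose a small fixed neighbourhood of $\xi=0$ into dyadic shells $|\xi|\sim r$, and substitute $\xi=r\zeta$. The Hessian of $|\zeta|$ has rank $d-1$. By \eqref{eq-low} and stationary phase in $d-1$ directions, a shell contributes $O(r^{d-j}(tr)^{-(d-1)/2})$, uniformly in $v$. The sum over $r$ is $O(t^{-(d-1)/2})$.

What remains is an integral over a compact set on which $\omega_0>0$. For large $|v|$, integration by parts gives $O(t^{-d})$. By compactness and a partition of unity, we may therefore take $v$ close to some $v_0$ and the amplitude $\psi$ supported close to some $\xi_0$. Then $\phi_K(v,\cdot)$ is a small $C^N$ perturbation of $\phi_0(v_0,\cdot)$. If $\xi_0$ is not a critical point of the latter, we again get $O(t^{-d})$. Otherwise let $n$ be the corank of $\Hess\omega_0(\xi_0)$.

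\medskip\noindent\textbf{Case 1: $n\le1$.} Stationary phase in $d-1$ directions gives $O(t^{-(d-1)/2})$.

\medskip
For $n\ge2$, take orthonormal coordinates $(u,y)$ centred at $\xi_0$, with $u$ along the kernel. Let $y(u)$ solve $\nabla_y\phi_K=0$, and put $S(u)=\phi_K(v,u,y(u))$. Stationary phase in $y$, with $u$ as a parameter, gives
\[
J(t,\phi_K(v,\cdot),\psi)=t^{-\frac{d-n}2}J(t,S,\psi_t).
\]
Here $\psi_t$ is bounded in $C^{N'}$, and $S\in C^{N'}$ depends continuously on $(v,K)$. The order $N'$ is as large as we wish if $N$ is large.

By Lemma \ref{lem-hess}, for $(v,K)=(v_0,0)$ we have $S=\text{const}+\PP_n(u)+O(|u|^4)$ after a linear change of $u$. Fix a small $r$ and replace $S(u)$ by $r^{-3}S(ru)$ and $t$ by $r^3t$. Then shrink the support of $\psi$ and the neighbourhood of $(v_0,0)$. In this way $S$ becomes as close to $\PP_n$ in $C^{N'}(B_2)$ as we wish, and $\psi_t$ is supported as close to $0$ as we wish.

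\medskip\noindent\textbf{Case 2: $2\le n\le d-2$.} By Lemma \ref{lem-P} and Proposition \ref{prop-unif}, we have $M(\PP_n,0)\curlyeqprec-(\frac n3-\frac1{12})$. The resulting decay exponent is
\[
\frac{d-n}2+\frac n3-\frac1{12}\ge\sigma_d+\frac1{12}.
\]

\noindent\textbf{Case 3: $n=d-1$.} Write $\phi=\phi_K(v,\cdot)$. Before the fixed changes of variables, $\Hess S=\phi_{uu}-\phi_{uy}\phi_{yy}^{-1}\phi_{yu}$. Subtracting this matrix from the $uu$ block of $\Hess\phi=-\Hess\omega_K$ leaves a matrix of rank one. Hence $\|\Hess S\|\gtrsim\rho_K$ everywhere. Proposition \ref{prop-key} now gives \eqref{eq-I}, because $\frac12+\frac{d-1}3=\sigma_d$. \qed

\section{Proof of Proposition \ref{prop-unif}}\label{sec-unif}

\subsection{Preparation}
A function is \emph{constructible} if it is a complex polynomial in positive globally subanalytic functions and their logarithms. Integrating a constructible function in some of its variables gives a constructible function \cite[Theorem 1.3]{CM}. Such functions are definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{vdDM}. In one variable, near $0^+$, they are polynomials in $\log\tau$ whose coefficients are convergent Puiseux series.

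\begin{lemma}\label{lem-arc}
Let $W$ be continuous and constructible on a bounded open semialgebraic set $X\subset\R^q$. Suppose $W$ is bounded along every analytic arc $[0,\tau_0]\to\overline X$ that maps $(0,\tau_0]$ into $X$. Then $W$ is bounded.
\end{lemma}
\begin{proof}
Write $W$ as a polynomial in functions $g_j>0$ and their logarithms, where the $g_j$ are analytic on a dense open subanalytic set $X'\subset X$. The closure of the graph of $(g_j/(1+g_j))_j$ over $X'$ is compact and subanalytic. By the uniformization theorem \cite[Theorem 0.1]{BM}, it is the image of a compact analytic $q$-manifold under an analytic map $(\pi,(\pi_j)_j)$.

Discard the components on which $\pi$ has rank less than $q$ everywhere. The others still cover a dense subset of $X$. On them the subanalytic set $E=\pi^{-1}(\overline X\setminus X')$ has dimension less than $q$, and $g_j\circ\pi=\pi_j/(1-\pi_j)$ off $E$. After resolving the zeros of all $\pi_j(1-\pi_j)$, we are left with finitely many coordinate cubes. On each orthant of such a cube, off $E$,
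\[
W\circ\pi=\sum_\gamma u_\gamma(y)\prod_i\log^{\gamma_i}|y_i|,
\]
where the sum is finite and each $u_\gamma$ is an analytic function divided by a monomial.

Almost every line parallel to the $y_i$-axis meets $E$ in a finite set, so $W\circ\pi$ stays bounded on it as $y_i\to0$. Expand in powers of $y_i$ and $\log|y_i|$. Monomials in the remaining logarithms are linearly independent over meromorphic germs. It follows that $u_\gamma$ has no pole on $y_i=0$, and vanishes there if $\gamma_i>0$. This holds for every $i$, so each term is bounded. Thus $W$ is bounded on a dense set, and hence on $X$.
\end{proof}

\begin{lemma}\label{lem-dist}
Let $\Phi\ne0$ be a complex polynomial with $\im\Phi\ge0$ on an open set $V\subset\R^q$. If $\alpha_p(\Phi)\ge a$ for all $p\in V$, then the distribution $\Phi^z$ on $V$, defined with $0\le\arg\Phi\le\pi$, extends holomorphically to $\re z>-a$.
\end{lemma}
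\begin{proof}
We work near a zero $p$ of $\Phi$. For some $c>0$, the function $\Phi^z$ is locally integrable and holomorphic in $\re z>-c$, and it equals $1$ at $z=0$. For large $\re z$, \eqref{eq-BS} gives the identity of distributions
\[
\Phi^z=\frac{P(z)\Phi^{z+1}}{(z+1)\tilde b(z)}.
\]
Setting $z=-1$ in \eqref{eq-BS} shows that $P(-1)1=0$, so the numerator vanishes at $z=-1$. Hence holomorphy in $\re z>-c$ implies holomorphy in $\re z>-\min\{c+1,a\}$. Now iterate.
\end{proof}

\subsection{Polynomial phases}
Assume $p=0$ and $f(0)=0$. Fix rational numbers $0<a<\alpha_0(f)$ and $0<\epsilon<1$. It suffices to prove the estimate with exponent $a-(\frac n2+1)\epsilon$.

Choose integers $l\ge a/\epsilon$ and $D\ge\deg f$ with $\epsilon(D+1)\ge2(a+1)$. Consider real polynomials of degree at most $D$ without constant term. By Theorem \ref{thm-MP}(b), there are an open ball $\mathcal P$ around $f$ in this space and a ball $B=B_r$ such that
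\begin{equation}\label{eq-a}
\alpha_x(\phi-\phi(x))>a\qquad(\phi\in\overline{\mathcal P},\ x\in B).
\end{equation}
For $\phi\in\mathcal P$, $c\in\R$ and $0<\delta<1$, define the constructible function
\[
W(\phi,c,\delta)=\delta^l\int_B\big(\phi(x)-c+i\delta+i\delta^{1-\epsilon}|x|^2\big)^{-a-l}dx .
\]

\begin{lemma}\label{lem-W}
For $c$ in any bounded interval, $|W(\phi,c,\delta)|\lesssim\delta^{-\epsilon}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-arc} it suffices to consider an analytic arc $(\phi_\tau,c(\tau),\delta(\tau))$, and we may assume $\delta(0)=0$. Reparametrize so that $\delta=\tau^\mu$, where $\mu$ and $\mu\epsilon$ are integers. Replacing $\phi_\tau$ and $c(\tau)$ by Taylor polynomials in $\tau$ of high order changes $W$ by $O(1)$. So we may assume that
\[
F(x,\tau)=\phi_\tau(x)-c(\tau)+i\tau^\mu+i\tau^{\mu(1-\epsilon)}|x|^2
\]
is a polynomial. Take $\psi\in C_0^\infty(B)$ and $\chi\in C_0^\infty((-1,1))$, both equal to $1$ near $0$. Inserting $\psi$ in the integral changes $W$ by $O(\delta^{l-(1-\epsilon)(a+l)})=O(1)$.

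Put
\[
Z(z,s)=\int_0^\infty\!\!\int\tau^{\mu l+s-1}F(x,\tau)^{z-l}\,\psi(x)\chi(\tau)\,dx\,d\tau .
\]
Since $\im F\ge\tau^\mu$, this converges when $\re s>0$ and $\re(s+\mu z)>0$. To see that $Z$ has the form preceding \eqref{eq-lines}, make $\tau$ and the ideal $(\re F,\im F)$ monomial. On each orthant where $\tau>0$, $F$ is then a positive monomial times a nonvanishing analytic function with nonnegative imaginary part. Such a function has a smooth logarithm.

For an integer $L\ge1$, consider the polynomial
\[
\Phi(x,w,y)=F(x,w^{2L})+(y_1+iy_2)w^{2L\mu}
\]
on the real domain $x\in B$, $w\in\R$, $|y|<1$. There $\im\Phi\ge(1-|y|)w^{2L\mu}$, so $\Phi$ vanishes only where $w=0$. At these zeros its minimal exponent exceeds $a$, by \eqref{eq-a} and Theorem \ref{thm-MP}(a). Hence $\Phi^z$ is holomorphic in $\re z>-a$ by Lemma \ref{lem-dist}.

Test $\Phi^z$ against $\psi(x)\chi(w^{2L})(y_1-iy_2)^l\theta(y)$, where $\theta\ge0$ is a radial bump function supported in $|y|<1$. The $y$-integration selects the $l$-th term of the binomial series. The result is a nonzero multiple of $\binom zlZ(z,\frac1{2L})$. The zeros of $\binom zl$ lie in the domain of convergence. So $Z(\cdot,\frac1{2L})$ is holomorphic in $\re z>-a$.

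Because of the domain of convergence, every polar line of $Z$ is either $s=s_0\le0$, or $z=-a'-\nu s$ with $\nu>0$. In the second case Lemma \ref{lem-line} gives $a'\ge a$. Therefore $Z(-a,s)$ is holomorphic in $\re s>0$. Up to a function holomorphic there, $Z(-a,s)$ is the Mellin transform of $\chi W$ along the arc. So the expansion of $W$ in powers of $\tau$ and $\log\tau$ contains no negative power of $\tau$, and $\delta^\epsilon W$ is bounded on the arc.
\end{proof}

By o-minimality, the real and imaginary parts of $W(\phi,\cdot,\delta)$ have a uniformly bounded number of intervals of monotonicity. For large $|c|$ we have $|\partial_cW|\lesssim|c|^{-a-l-1}$. Hence $\int_\R|\partial_cW|\,dc\lesssim\delta^{-\epsilon}$.

For $\im\zeta>0$, $t>0$ and $\beta>1$, one has $\int_\R e^{itc}(\zeta-c)^{-\beta}dc=C_\beta t^{\beta-1}e^{it\zeta}$ with $C_\beta\ne0$. Taking the Fourier transform of $\partial_cW$ at the frequency $t=1/\delta$, we obtain
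\begin{equation}\label{eq-gauss}
\Big|\int_Be^{it\phi(x)-t^\epsilon|x|^2}dx\Big|\lesssim t^{-a+\epsilon}\qquad(\phi\in\mathcal P,\ t>1).
\end{equation}

\subsection{Smooth phases}
Let $N>\max\{D,a+n\}$, let $S=f+P$ with $\|P\|_{C^N}\le\eta$, and let $\psi$ be supported in $B_{r_1}$ with $r_1<r$. By conjugation we may assume $t>1$. Write
\[
J(t,S,\psi)=\pi^{-\frac n2}t^{\frac{n\epsilon}2}\iint e^{itS(x_0+x)-t^\epsilon|x|^2}\psi(x_0+x)\,dx\,dx_0 .
\]
Each of the following steps costs $O(t^{-a}\|\psi\|_{C^N})$. First restrict to $|x_0|\le2r_1$ and $x\in B$. Next replace $S(x_0+x)$ by its Taylor polynomial $T_{x_0}(x)$ of degree $D$; the error is of order $t^{1-\epsilon(D+1)/2}$. Finally write $\psi$ as a Fourier integral and discard the frequencies $|\xi|\ge\eta t$.

If $r_1$ and $\eta$ are small, then $T_{x_0}(x)-T_{x_0}(0)+\xi\cdot x/t$ belongs to $\mathcal P$ for the remaining $x_0$ and $\xi$. Now \eqref{eq-gauss} gives $|J(t,S,\psi)|\lesssim t^{-a+(\frac n2+1)\epsilon}\|\psi\|_{C^N}$. \qed

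\section{Proof of Propositions \ref{prop-gap} and \ref{prop-key}}\label{sec-gap}

\subsection{Proof of Proposition \ref{prop-gap}}
Put $h=\PP_n$, $f=h+Q$ and $\alpha=\alpha_0(f)$. Let $Q$ have rank $r\ge1$, and let $k=n-r$. Suppose that
\begin{equation}\label{eq-contra}
\alpha<\frac n3+\frac1{12}.
\end{equation}
Then $k\ge1$, since otherwise $\alpha=\frac n2$.

Let $\pi$ be a log resolution of $f$ and of the maximal ideal $\mathfrak m$ at $0$. By Bertini's theorem and Lemma \ref{lem-P}, we can choose linear coordinates $(x_1,x')$ on $\C^n$ with these properties:
\begin{itemize}
\item[(i)] $h|_{x_1=0}$ has no critical point other than $0$;
\item[(ii)] $x_1$ does not vanish identically on $\ker Q$;
\item[(iii)] the divisor of $x_1\circ\pi$ is the divisor of $\mathfrak m$ plus a smooth divisor $\widetilde H$, which is transversal to the divisors of the resolution and shares no component with them.
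\end{itemize}
By Theorem \ref{thm-DLY}(a) there is a test function $\varphi_0$, supported as close to $0$ as we wish, such that $\cZ_f(\varphi_0;\cdot)$ has a pole at $-\alpha$. Set
\[
Z(z,s)=\frac1{\Gamma(z+1)}\int_{\C^n}|f|^{2z}|x_1|^{2s}\varphi_0 .
\]
Some polar line of $Z$ passes through $(-\alpha,0)$. It is not $\{s=0\}$, because $Z$ is holomorphic for $\re z>0$, $\re s>-1$. So it has the form
\[
\Pi:\quad z=-\alpha-\nu s .
\]
We show first that $\nu>\frac14$, and then that this is impossible.

\medskip\noindent\textbf{(1) The inequality $\alpha+\nu\ge\frac{n+1}3$.}
Fix an integer $L\ge4$ and put $\beta=\frac{n+1}3-\frac1L$, so that $\beta>\alpha$. For a function $g$, write $g^\#(w,x')=g(w^L,x')$. Give $w$ the weight $\frac1{3L}$ and all other variables the weight $\frac13$. Then $h^\#$ has degree $1$.

We have $\alpha_p(h^\#)\ge\frac{n+1}3$ for $p\ne0$. Where $w\ne0$ this is Lemma \ref{lem-P}, and where $w=0$ the gradient of $h^\#$ is nonzero by (i). The weights of $(w,x')$ add up to $\frac13(n-1+\frac1L)$. Adding the degree of $w^{2L-2}$ gives $\frac13(n+1-\frac1L)>\beta$. By Lemma \ref{lem-hom},
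\[
\alpha_0(h^\#)>\beta-1\qquad\text{and}\qquad w^{2L-2}\in\cJ_0^\beta(h^\#).
\]

The polynomial $F=h^\#+\tau Q^\#$ on $\C^{n+1}$ is weighted homogeneous, with $\tau$ of weight $\frac13$, and it restricts to $h^\#$ on $\tau=0$. By Theorem \ref{thm-DLY}(c), $w^{2L-2}$ extends to an element of $\cJ_0^\beta(F)$. This ideal is invariant under the complex weighted dilations, so it contains the homogeneous components of its elements. The only monomial divisible by $\tau$ that has the degree of $w^{2L-2}$ is $\tau w^{L-2}$. Hence, for some $c\in\C$,
\[
g=w^{L-2}(w^L+c\tau)\in\cJ^\beta_0(F).
\]
By dilation, $\cZ_F(|g|^2\varphi;\cdot)$ has no pole $\ge-\beta$ for any $\varphi\in C_0^\infty(\C^{n+1})$.

For $\tau$ near $1$ we have $F(\tau^{1/L}w,\tau x',\tau)=\tau^3f^\#(w,x')$. Use product test functions in these coordinates. The $\tau$-integral is entire in $z$, and can be made nonzero at any given $z$. Therefore
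\begin{equation}\label{eq-slice}
\cZ_{f^\#}\big(|w^{L-2}(w^L+c)|^2\varphi;\,\cdot\,\big)\ \text{ has no pole $\ge-\beta$, for all }\varphi\in C_0^\infty(\C^n).
\end{equation}
On the other hand, the substitution $x_1=w^L$ gives
\begin{equation}\label{eq-cover}
\cZ_f(|x_1|^{2s}\varphi;z)=L\,\cZ_{f^\#}\big(|w|^{2(Ls+L-1)}\varphi^\#;z\big).
\end{equation}

Suppose $c\ne0$. For $\varphi$ supported near $0$, the function $|w|^{2L-2}\varphi^\#$ is then $|w^{L-2}(w^L+c)|^2$ times a test function. By \eqref{eq-slice} and \eqref{eq-cover} with $s=0$, no such $\cZ_f(\varphi;\cdot)$ has a pole $\ge-\beta$. This contradicts Theorem \ref{thm-DLY}(a), because $\alpha<\beta$.

So $c=0$. Now \eqref{eq-slice} and \eqref{eq-cover} show that $Z(\cdot,1-\frac1L)$ has no pole $\ge-\beta$. Letting $L\to\infty$ in Lemma \ref{lem-line}, we get $\alpha+\nu\ge\frac{n+1}3$. By \eqref{eq-contra}, $\nu>\frac14$.

\medskip\noindent\textbf{(2) The slope $\nu>\frac14$ is impossible.}
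By (ii) and the Morse lemma with parameters, there are holomorphic coordinates $\zeta=(u,y)\in\C^k\times\C^r$ near $0$ such that
\[
u_1=x_1,\qquad f=y_1^2+\dots+y_r^2+f_1(u),\qquad f_1(u)=O(|u|^3).
\]
We may assume that $\varphi_0$ is supported in this chart, and we absorb the Jacobian into the test functions. The holomorphic vector field
\[
E=\tfrac13\sum u_j\partial_{u_j}+\tfrac12\sum y_j\partial_{y_j}
\]
satisfies $Ef=f+R$ with $R=O(|u|^4)$. Its divergence is
\[
\alpha_*=\frac k3+\frac r2\ge\frac n3+\frac16>\alpha .
\]
Also $E\zeta^\gamma=e_\gamma\zeta^\gamma$ with $e_\gamma\ge|\gamma|/3$. For a multi-index $\gamma$ and an integer $p\ge0$, put
\[
Z_{\gamma,p}(\varphi)=\int|f|^{2z}|u_1|^{2s}\,\zeta^\gamma f^{-p}\,\varphi .
\]
Integrating by parts along $E$, for large $\re z$ and $\re s$, gives
\begin{equation}\label{eq-euler}
\Big(z+\frac s3+\alpha_*+e_\gamma-p\Big)Z_{\gamma,p}(\varphi)=-(z-p)Z_{\gamma,p+1}(R\varphi)-Z_{\gamma,p}(E\varphi).
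\end{equation}
The identity extends to $\C^2$ by meromorphic continuation. Its right side is a combination, with polynomial coefficients, of terms $Z_{\gamma+\gamma',p+1}(\varphi')$ with $|\gamma'|=4$ and terms $Z_{\gamma+\gamma',p}(\varphi')$ with $|\gamma'|=1$.

If $|\gamma|\ge4p$, then $e_\gamma\ge p$. The linear factor on the left of \eqref{eq-euler} is then nonzero at $(-\alpha,0)\in\Pi$. So if $\Pi$ is a polar line of $Z_{\gamma,p}(\varphi)$, it is a polar line of one of the terms on the right, and that term again satisfies $|\gamma|\ge4p$. Start from $\gamma=0$, $p=0$ and iterate. We find that $\Pi$ is a polar line of some $Z_{\gamma,p}(\varphi)$ with $|\gamma|\ge4p$ and $|\gamma|$ arbitrarily large.

Compute this integral on the resolution $\pi$. By \eqref{eq-lines}, the line $\Pi$ must come from a divisor $D$ along which $f$ vanishes to some order $a_D>0$ and $x_1$ vanishes to order $\nu a_D$. Such a $D$ is not a component of $\widetilde H$. So by (iii), $\mathfrak m$ also has order $\nu a_D$ along $D$. Hence $\zeta^\gamma f^{-p}$ vanishes along $D$ to order at least $a_D(\nu|\gamma|-p)$. Now \eqref{eq-lines} yields
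\[
2\alpha\ge\nu|\gamma|-p\ge\big(\nu-\tfrac14\big)|\gamma| .
\]
This is absurd for large $|\gamma|$. So \eqref{eq-contra} is false. \qed

\subsection{Proof of Proposition \ref{prop-key}}
The rescaling below follows the scheme of \cite{K83}. We may assume $t\ge1$. Put
\[
\varrho(x)=|\nabla S(x)|^{1/2}+\|\Hess S(x)\|,
\]
and let $x_0$ minimize $\varrho$ on $\overline B_1$. For small $\eta$ we have $\rho\le\varrho(x_0)\le\varrho(0)\le1$. By \eqref{eq-P}, the linear map $x\mapsto\Hess\PP_n(x)$ is injective. Hence, for small $\eta$,
\begin{equation}\label{eq-rho}
|x-x_0|\lesssim\|\Hess S(x)-\Hess S(x_0)\|\le2\varrho(x)\qquad(x\in\overline B_1).
\end{equation}

Let $r_0=\max\{\varrho(x_0),t^{-1/3}\}$ and $r_j=2^jr_0\le4$. Split $\psi$ dyadically into a piece supported in $|x-x_0|\le2r_0$ and pieces supported in $\frac12r_j\le|x-x_0|\le2r_j$, $j\ge1$. If $r_0=t^{-1/3}$, the first piece is trivially $O(t^{-n/3})$. In all other pieces substitute $x=x_0+r_jy$. The phase becomes $tr_j^3S_j$ up to a constant, where
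\[
S_j(y)=r_j^{-3}\big(S(x_0+r_jy)-S(x_0)\big)=f_j(y)+R_j(y).
\]
Here $f_j$ is $\PP_n$ plus linear and quadratic terms with coefficients at most $1$ in size, and $\|R_j\|_{C^N(B_3)}\lesssim\eta$.

On the support of the piece, $|\nabla S_j|^{1/2}+\|\Hess S_j\|=\varrho(x)/r_j\gtrsim1$. For $j=0$ this follows from the minimality of $\varrho(x_0)$, and for $j\ge1$ from \eqref{eq-rho}. So, for small $\eta$, the pairs $(f_j,y)$ stay in a fixed compact set of pairs $(f,y)$ such that $f-\PP_n$ has degree at most $2$, and $\nabla f(y)$ and $\Hess f(y)$ do not both vanish.

For such a pair, either $\nabla f(y)\ne0$, or $f(y+\cdot)-f(y)=\PP_n+Q$ with $Q\ne0$. In both cases Propositions \ref{prop-unif} and \ref{prop-gap} give $M(f,y)\curlyeqprec-(\frac n3+\kappa)$. A finite covering of the compact set and a partition of unity make this estimate uniform, for suitable $N$ and $\eta$. The $j$-th piece is therefore $O\big(r_j^n(tr_j^3)^{-n/3-\kappa}\|\psi\|_{C^N}\big)$. Summing over $j$,
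\[
|J(t,S,\psi)|\lesssim t^{-\frac n3}(tr_0^3)^{-\kappa}\|\psi\|_{C^N}.
\]
Since $tr_0^3\ge\max\{1,\rho^3t\}$, the proposition follows. \qed

\section{Space-time estimates}\label{sec-st}

\begin{proof}[Proof of Theorem \ref{thm-stri}]
The group $e^{-it\sqrt{m_*^2-\Delta_K}}$ is unitary on $\ell^2$, and its kernel is $I_0(x/t,t)$. By \eqref{eq-I}, its norm from $\ell^1$ to $\ell^\infty$ is $O((1+|t|)^{-\sigma})$ for the stated values of $\sigma$. Since $\sigma>1$, the theorem of Keel and Tao \cite[Theorem 1.2]{KT98} gives the whole range of $(q,r)$.
\end{proof}

\section{Appendix}

We prove Theorem \ref{thm-main}(b) and (c), for $t>0$ large, by testing $G_K$ on wave packets. Compare \cite{YZ} for the case $K=0$.

Let $\xi_0$ be close to $\Sigma$, so that $\omega_K$ and $|\nabla\omega_K|$ are comparable to $1$ near $\xi_0$. Let $A$ be a matrix with $\|A\|\lesssim t^{-1/4}$ and $\|A^{-1}\|\lesssim t^{1/2}$. Put
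\[
\Lambda(\zeta)=t\big(\omega_K(\xi_0+A\zeta)-\omega_K(\xi_0)-\nabla\omega_K(\xi_0)\cdot A\zeta\big).
\]
Take a bump function $\theta\ge0$ with $\theta(0)>0$ and small support. Define $g$ on $\Z^d$ by $\hat g(\xi_0+A\zeta)=\theta(\zeta)$. Then $\|g\|_{\ell^1}\lesssim1$.

Evaluate $G_K*g$ at a lattice point $x$ nearest to $t\nabla\omega_K(\xi_0)$, writing the sine as two exponentials. The phase $x\cdot\xi+t\omega_K$ has gradient $\gtrsim t$ on the support of $\hat g$. One integration by parts bounds its contribution by $O(t^{-1/2}|\det A|)$. The other exponential gives
\begin{equation}\label{eq-knapp}
\sup_x|G_K(x,t)|\gtrsim|\det A|\,\Big(\Big|\int e^{-i\Lambda}\Theta\,d\zeta\Big|-Ct^{-1/2}\Big),
\end{equation}
where
\[
\Theta(\zeta)=\frac{e^{i(x-t\nabla\omega_K(\xi_0))\cdot A\zeta}}{\omega_K(\xi_0+A\zeta)}\,\theta(\zeta)=\frac{\theta(\zeta)}{\omega_K(\xi_0)}+O(t^{-1/4}).
\]
In particular, if $|\Lambda(\zeta)|\lesssim|\zeta|^2$ on $B_1$ and the support of $\theta$ is small enough, then $\sup_x|G_K(x,t)|\gtrsim|\det A|$.

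\begin{proof}[Proof of Theorem \ref{thm-main}(b)]
Let $\xi_0$ attain the infimum in $\rho_K$. Then $d-1$ eigenvalues of $\Hess\omega_K(\xi_0)$ have modulus at most $\rho_K\le t^{-1/3}$. Let $A$ act by $t^{-1/3}$ on their eigenvectors and by $t^{-1/2}$ on the remaining one. Taylor's formula gives $|\Lambda|\lesssim|\zeta|^2$, and $\det A=t^{-\sigma_d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(c)]
Define $K_1$ by requiring that $K=\epsilon K_1$ have the symbol
\[
\omega_K^2=\omega_0^2+\epsilon\big((\cos\xi_1+\cos\xi_2)^2-4\big).
\]
We have $2\omega_K\Hess\omega_K=\Hess(\omega_K^2)-bb^T$ with $b=\sqrt2\,\nabla\omega_K$. The minor of this matrix with rows $1,3$ and columns $2,4$ equals $-2\epsilon\sin\xi_1\sin\xi_2\,b_3b_4$. It does not vanish near $\Sigma$, so $\rho_K>0$.

Take $\xi_0=(\frac\pi2,\dots,\frac\pi2)$. Then
\[
\omega_K(\xi_0+u)^2=\omega_K(\xi_0)^2+2\sum_j\sin u_j+\epsilon(\sin u_1+\sin u_2)^2 .
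\]
Let $u^\perp$ be the component of $(u_3,\dots,u_d)$ orthogonal to $(1,\dots,1)$. Define $u=A\zeta$ by
\[
u_1+u_2=t^{-\frac12}\zeta_1,\qquad u_3+\dots+u_d=t^{-\frac12}\zeta_2,\qquad u_1-u_2=t^{-\frac14}\zeta_3,
\]
and by taking $t^{-1/3}(\zeta_4,\dots,\zeta_d)$ as linear coordinates of $u^\perp$. Since
\[
\sin u_1+\sin u_2=2\sin\tfrac{u_1+u_2}2\cos\tfrac{u_1-u_2}2=u_1+u_2+O(|\zeta|^3/t),
\]
we get $\omega_K(\xi_0+u)^2=\omega_K(\xi_0)^2+2\sum u_j+O(|\zeta|^2/t)$. Also $\sum u_j=O(|\zeta|t^{-1/2})$. Hence $|\Lambda|\lesssim|\zeta|^2$. As $|\det A|$ is comparable to $t^{-\frac d3-\frac14}=t^{-\sigma_d-\frac1{12}}$, the lower bound follows.

Now let $d=6$. On $u_3+\dots+u_6=0$ we have
\[
\sum_{j\ge3}u_j^3=-3(u_3+u_4)(u_3+u_5)(u_4+u_5).
\]
Use these three factors as the coordinates of $u^\perp$, and set them equal to $t^{-1/4}(\zeta_4,\zeta_5,\zeta_6)$. Then $|\det A|$ is comparable to $t^{-2}$, and the same expansion gives
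\[
\Lambda(\zeta)=c_0t^{1/4}\zeta_4\zeta_5\zeta_6+R_t(\zeta),\qquad c_0\ne0,\qquad |R_t(\zeta)|\lesssim|\zeta|^2 .
\]
The bound on $R_t$ also holds for complex $\zeta$, so its derivatives are bounded uniformly in $t$.

For $\Psi$ in a bounded subset of $C_0^\infty(B_1)$,
\[
\int_{\R^3}e^{\pm i\lambda y_1y_2y_3}\Psi(y)\,dy=4\pi\Psi(0)\,\frac{\log\lambda}{\lambda}+O(\lambda^{-1}).
\]
To see this, integrate in $y_1$ first, and use that $y_2y_3$ has density $2\log(1/|s|)$ on $[-1,1]^2$. We apply this formula in $(\zeta_4,\zeta_5,\zeta_6)$ with $\Psi=e^{-iR_t}\Theta$. If the support of $\theta$ is small, the integral in \eqref{eq-knapp} has modulus $\gtrsim t^{-1/4}\log t$. Therefore
\[
\sup_x|G_K(x,t)|\gtrsim t^{-\frac94}\log t=t^{-\sigma_6-\frac1{12}}\log t .\qedhere
\]
\end{proof}

\end{document}
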